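# A sharp trade-off between power, efficiency, and constancy of cyclic heat engines

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heat engine working under stationary conditions cannot be powerful, efficient, and steady at once. Periodic driving lifts this restriction, but by how much? We answer this question for classical engines with discrete states. If the period is $t_p$ and no state is left at a rate above $\nu$, then the power $P$, its constancy $\Delta_P$, and the entropy production rate $\sigma$ obey
$$\sigma\left(\frac{\Delta_P}{P^2}+\frac1\nu\right)\ge\frac{2}{1+(\nu t_p/\pi)^2}.$$
The relation holds for any protocol, any number of states, and any distance from equilibrium. It contains the steady-state trade-off as a limit, and its constant is optimal for every $\nu t_p$. We also find the exact maximal precision at given $\nu$ and $t_p$, and a critical dissipation above which the attainable precision grows exponentially with $\nu t_p$. Solvable two-bath cyclic engines approach these limits at every efficiency below Carnot's.

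## 1. Introduction

Thermal noise both drives a microscopic heat engine and makes its output uncertain. The performance of such an engine is thus measured by its power $P$, its efficiency $\eta$, and the long-time variance of its work per unit time, $\Delta_P$, called the constancy. For steady-state engines between temperatures $T_h>T_c$, the thermodynamic uncertainty relation (TUR) [1, 2] gives the trade-off of Pietzonka and Seifert [3],
$$\eta\le\frac{\eta_C}{1+2PT_c/\Delta_P},\qquad \eta_C=1-\frac{T_c}{T_h}.\tag{1}$$
A central conclusion of the review by Holubec and Ryabov [4] is that cyclic engines escape this restriction. If their relaxation is made fast enough, they approach $\eta_C$ at finite power and finite fluctuations [5], much as driven Brownian clocks become precise at vanishing cost [6].

Several TURs for periodic driving are known. They require a time-symmetric protocol [7], the statistics of the reversed protocol [8], the derivative of the power with respect to frequency [9], or slow driving [10]. Others replace the entropy production by an effective quantity built from all time-dependent rates and occupation probabilities [11–13]. For a two-level engine, numerical optimization shows strong violations of Eq. (1) at slow driving [14]. Strong violations also occur in autonomous engines controlled by an internal oscillator [15]. To our knowledge, none of these works determines how far an engine of a given speed can exceed Eq. (1).

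Here we show that two time scales suffice for a universal trade-off: the period and the shortest lifetime of a microstate. The trade-off involves the true efficiency, and its constants are optimal. Our starting point is the variational bound of Refs. [12, 13]. The new steps are its reduction to single microstates, a sharp inequality for each microstate, and the construction of optimal engines.

Sections 2 and 3 introduce the dynamics and thermodynamics. Section 4 states and proves the bounds. Section 5 establishes their optimality with solvable models. We set $k_B=1$.

## 2. Dynamics

Consider a Markov jump process on finitely many microstates. The rate $k_{mn}(t)$ of jumps from $m$ to $n$ is bounded, piecewise continuous, and $t_p$-periodic. Links may be switched on and off, but $k_{mn}$ and $k_{nm}$ vanish together. If several reservoirs induce the same transition, each counts as a separate link in all sums.

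We assume that the propagator over one period is irreducible. The process then has a unique limit cycle $p_m(t)>0$, in which the engine operates. A bar denotes the average over one period.

The speed of the engine enters only through an upper bound on the escape rates,
$$\sum_{n\ne m}k_{mn}(t)\le\nu,\qquad x=\nu t_p .\tag{2}$$
A time-dependent bound $\nu(t)$ may be replaced by its average, because reparametrizing time within the period does not change the statistics per cycle.

On each active link we define the probability current, the traffic, and the relative bias,
$$j_{mn}=p_mk_{mn}-p_nk_{nm},\qquad a_{mn}=p_mk_{mn}+p_nk_{nm},\qquad u_{mn}=\frac{|j_{mn}|}{a_{mn}}<1 .$$
The master equation reads $\dot p_m=-\sum_nj_{mn}$.

## 3. Thermodynamics

### 3.1. Work, heat, and efficiency

A current $X(t)$ increases by $d_{mn}(t)=-d_{nm}(t)$ at each jump from $m$ to $n$. The increments are bounded, piecewise continuous, and periodic. We write
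$$J=\lim_{t\to\infty}\frac{\langle X(t)\rangle}{t},\qquad \Delta=\lim_{t\to\infty}\frac{\operatorname{Var}X(t)}{t}.$$
The heat $q_{in}$ taken from the hot bath and the heat $q_{out}$ given to the cold bath are currents. By the first law, the output work differs from $q_{in}-q_{out}$ by a bounded change of internal energy. Hence $P$ and $\Delta_P$ are the values of $J$ and $\Delta$ for a current with time-dependent increments.

Under local detailed balance, the mean entropy production rate is
$$\sigma=\overline{\sum_{m<n}j_{mn}\ln\frac{p_mk_{mn}}{p_nk_{nm}}}=2\,\overline{\sum_{m<n}a_{mn}u_{mn}\operatorname{artanh}u_{mn}},\tag{3}$$
which we assume finite. For an engine with two baths,
$$\eta=\frac{\eta_C}{1+T_c\sigma/P}.\tag{4}$$

### 3.2. Fluctuations of currents

We use the standard martingale decomposition. The equations
$$\dot h_m+\sum_nk_{mn}e_{mn}=J,\qquad e_{mn}=d_{mn}+h_n-h_m,\tag{5}$$
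have a periodic solution $h_m(t)$, because their only solvability condition is the definition of $J$. The process $X(t)+h_{m(t)}(t)-Jt$ is a martingale with jumps $e_{mn}$. Its variance and the period average of Eq. (5) give
$$\Delta=\overline{\sum_{m<n}a_{mn}e_{mn}^2},\qquad \overline{\sum_nk_{mn}e_{mn}}=J\quad\text{for every }m.\tag{6}$$
Conversely, any antisymmetric $e_{mn}(t)$ satisfying the second condition defines such a current through Eq. (5).

Multiply that condition by constants $\mu_m\ge0$, sum over $m$, and apply the Cauchy–Schwarz inequality. For $J\neq0$, this yields the bound of Refs. [12, 13],
$$\Big(\sum_m\mu_m\Big)^2\frac{J^2}{\Delta}\le\overline{\sum_{m<n}\frac{(\mu_mk_{mn}-\mu_nk_{nm})^2}{a_{mn}}}.\tag{7}$$

## 4. General results

### 4.1. Uncertainty relations for cyclic heat engines

Our main result is that every current with $J\ne0$ obeys
$$\boxed{\;\sigma\left(\frac{\Delta}{J^2}+\frac1\nu\right)\ge\frac{2}{1+(x/\pi)^2}\;}\tag{8}$$
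By Eq. (4), every heat engine with two baths therefore satisfies
$$\eta\le\frac{\eta_C}{1+2PT_c/\tilde\Delta_P},\qquad \tilde\Delta_P=\left[1+\Big(\frac{\nu t_p}{\pi}\Big)^2\right]\left(\Delta_P+\frac{P^2}{\nu}\right).\tag{9}$$

A steady-state engine is periodic with any period, and $\nu$ is only an upper bound. Taking $t_p\to0$ and then $\nu\to\infty$ recovers Eq. (1). In the opposite regime, Eq. (9) shows that ever faster relaxation, the mechanism of Ref. [5], is necessary. At fixed $t_p$ and $P$ and bounded $\Delta_P$, the deficit $\eta_C-\eta$ cannot vanish faster than $\nu^{-2}$.

It is useful to express the dissipation as a time,
$$t_*=\pi\sqrt{2/(\nu\sigma)} .$$
Equation (8) then says that $J^2/\Delta\le\nu y/(1-y)$ whenever $y=(t_p^2+\pi^2/\nu^2)/t_*^2$ is below one. Two further bounds hold at any dissipation:
$$\frac{J^2}{\Delta}\le\nu\left[\frac{\sinh(x/2)}{x/2}\right]^2,\tag{10}$$
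$$\frac{J^2}{\Delta}\le \mathrm e^2\,\nu x^3\exp\big[\nu\max(t_p-t_*,0)\big]\qquad(x>1).\tag{11}$$
Equation (10) extends the steady-state bound $J^2/\Delta\le\nu$, which follows from the kinetic uncertainty relation [16, 17].

These relations are sharp in the following sense. Fix $T_c<T_h$ and a target efficiency in $(0,\eta_C)$. Consider cyclic engines that touch one bath at a time and whose efficiency is within any prescribed tolerance of the target. Section 5 proves three statements about this class.

**(i)** For every $\nu$ and $t_p$, the infimum of $\sigma(\Delta_P/P^2+1/\nu)$ equals the right-hand side of Eq. (8).

**(ii)** For every $\nu$ and $t_p$, the supremum of $P^2/\Delta_P$ equals the right-hand side of Eq. (10).

**(iii)** For every $\rho\in(0,1)$,
$$\lim_{x\to\infty}\frac1x\ln\ \sup_{t_*\ge\rho t_p}\frac{P^2}{\nu\Delta_P}=1-\rho.\tag{12}$$

Slowly driven engines thus have a sharp threshold at $t_p=t_*$, where the entropy produced per cycle is $\sigma t_p=2\pi^2/x$. Below it, the precision $P^2/\Delta_P$ is at most of order $\nu$. Above it, the precision can be exponentially larger.

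Statement (iii) also shows that the term $1/\nu$ in Eq. (8) cannot be reduced. If Eq. (8) held with $\alpha/\nu$ in its place, the engines in (iii) would give $\alpha\ge\rho^2$ for every $\rho<1$.

### 4.2. Reduction to a single microstate

We first attach a probability average to each microstate. Since $\sum_{n\neq m}a_{mn}=\dot p_m+2p_m\sum_nk_{mn}$, Eq. (2) allows us to add a dummy link with
$$a_{mm}=2p_m\Big(\nu-\sum_nk_{mn}\Big)\ge0,\qquad u_{mm}=0.$$
Including it, $\sum_na_{mn}=2\nu p_m+\dot p_m$. For a function $G(p,u)$, define
$$[G]_m=\overline{\sum_n\frac{a_{mn}}{2\nu p_m}\,G(p_m,u_{mn})}.$$
Let $p_-$ and $p_+$ be the minimum and maximum of $p_m(t)$. The average has three properties:
$$[f(p)]_m=\overline{f(p_m)},\tag{13}$$
$$[f(p)\,u]_m\ge\frac1x\int_{p_-}^{p_+}f(p)\frac{dp}{p}\qquad(f\ge0),\tag{14}$$
$$\sum_m[p\,u\operatorname{artanh}u]_m=\frac{\sigma}{2\nu}.\tag{15}$$
Equation (13) holds because $f(p_m)\dot p_m/p_m$ is a total derivative. Equation (14) follows from $\sum_n|j_{mn}|\ge|\dot p_m|$, since $p_m$ traverses its range at least twice per period. Equation (15) restates Eq. (3).

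Now set $\theta=\sqrt{1-u^2}$, $r_m=\mu_m/p_m$, and $r_\pm=(r_m\pm r_n)/2$. A term on the right-hand side of Eq. (7) equals
$$\frac{(r_+j_{mn}+r_-a_{mn})^2}{a_{mn}}=a_{mn}\left(\frac{r_m^2+r_n^2}{2}-\theta_{mn}^2r_+^2\right)+\frac{r_m^2-r_n^2}{2}\,j_{mn}.$$
The last terms sum to $-\frac12\sum_m\mu_m^2\dot p_m/p_m^2$, whose average vanishes. In the remaining terms we use $-\theta^2r_+^2\le\lambda^2-2\lambda\theta r_+$, valid for any constant $\lambda$. This splits each link into contributions of its two ends. The dummy links only add the non-negative terms $a_{mm}(r_m-\lambda)^2/2$, so
$$\Big(\sum_m\mu_m\Big)^2\frac{J^2}{\Delta}\le\nu\sum_m\left[\frac{\mu_m^2}{p}-2\lambda\mu_m\theta+\lambda^2p\right]_m .$$
Choose
$$\mu_m=\frac{[\theta]_m}{[1/p]_m},\qquad\lambda=S\equiv\sum_m\frac{[\theta]_m^2}{[1/p]_m}.$$
The right-hand side becomes $\nu S(1-S)$, and $\sum_m\mu_m\ge S>0$. Thus $J^2/\Delta\le\nu(1-S)/S$, or
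$$\frac{1}{1+\nu\Delta/J^2}\le1-S=\sum_m\left([p]_m-\frac{[\theta]_m^2}{[1/p]_m}\right).$$
In view of Eq. (15), the main result (8) follows if every microstate obeys
$$[p]-\frac{[\theta]^2}{[1/p]}\le F\,[p\,u\operatorname{artanh}u],\qquad F=1+z^2,\quad z=\frac x\pi .\tag{16}$$

For slow driving with $u\approx|\dot p|/(2\nu p)$, Eq. (16) reduces to $\overline p-1/\overline{p^{-1}}\le(t_p/2\pi)^2\,\overline{\dot p^2/p}$. This is a known Sobolev inequality on the circle with a negative exponent [18]. We need Eq. (16) at every speed and bias, and we now prove it directly from Eq. (14).

### 4.3. Inequality for a single microstate

The left-hand side of Eq. (16) is the minimum over $\mu$ of $[p-2\mu\theta+\mu^2/p]$. It therefore suffices to find one $\mu>0$ with $[L(p/\mu,u)]\ge0$, where
$$L(v,u)=Fv\,u\operatorname{artanh}u-v-\frac1v+2\theta .$$
We treat $L$ as a Lagrangian with velocity $u$ and bound its average by a phase-space area. With $c=1/\theta$,
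$$\partial_uL=Fv(\operatorname{artanh}u+uc^2)-2uc,\qquad\partial_u^2L=2c^3(Fvc-1),$$
$$H\equiv u\,\partial_uL-L=v(Fc^2-z^2)-2c+\frac1v .$$

*Choice of $\mu$.* Let $\ell(v)=\inf_{0\le u<1}L(v,u)$. This function is finite and concave on $v>0$, and $\ell(v)\le L(v,0)=2-v-1/v$. Moreover, $\ell(1)=0$, because $L(1,0)=0$ and $\partial_uL(1,u)\ge u(1-c)^2\ge0$. If $p$ is constant, $\mu=p$ completes the proof.

Otherwise, consider the intervals $I_\varepsilon=\{v:\ell(v)\ge-2\varepsilon\}$. The ratio of their endpoints grows continuously from $1$ to $\infty$ with $\varepsilon$. We can thus choose $\varepsilon>0$ and $\mu$ such that $I_\varepsilon=[p_-/\mu,p_+/\mu]$. Define
$$\Pi(v)=\inf_{0<u<1}g(v,u),\qquad g=\frac{L+2\varepsilon}{u}.$$
The function $\Pi$ is non-negative on $I_\varepsilon$ and negative outside it. On $I_\varepsilon$ we have $L+2\varepsilon\ge\Pi u$, so Eq. (14) gives
$$[L]+2\varepsilon\ge\frac1x\int_{I_\varepsilon}\Pi(v)\frac{dv}{v}.\tag{17}$$
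It remains to show that this integral is at least $2x\varepsilon$.

*Comparison with an area.* We claim that
$$\int_{I_\varepsilon}\Pi(v)\frac{dv}{v}\ge A(\varepsilon)\equiv\iint_{H<2\varepsilon}\partial_u^2L\;du\,\frac{dv}{v}.\tag{18}$$
Fix $v$. Since $H$ is convex in $c$ and diverges as $u\to1$, the set $\{u:H<2\varepsilon\}$ is empty or an interval with ends $u_a<u_b<1$. Because $\partial_ug=(H-2\varepsilon)/u^2$, the function $g$ decreases on this interval and increases elsewhere. At an end with $u>0$ we have $H=2\varepsilon$, and hence $\partial_uL=g$.

If $u_a>0$, the integral over $u$ in Eq. (18) equals $g(v,u_b)-g(v,u_a)\le0$. If $u_a=0$, it equals $g(v,u_b)=\Pi(v)$, because $\partial_uL(v,0)=0$. In every case it is at most $\max(\Pi(v),0)$, which proves Eq. (18).

*Evaluation of the area.* Introduce
$$B=\sqrt{1+z^2u^2},\qquad C=1+\varepsilon\theta,\qquad R=\sqrt{C^2-B^2},$$
and substitute $v=\mathrm e^{\xi}/(cB)$. Since $Fc^2-z^2=c^2B^2$, we get $H=2c(B\cosh\xi-1)$. The domain $H<2\varepsilon$ is then $u<u_1$, $|\xi|<\xi_0$. Here $u_1<1$ is the unique solution of $B=C$, and $\cosh\xi_0=C/B$. Integration over $\xi$ gives
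$$A(\varepsilon)=4\int_0^{u_1}c^3\left(\frac{F\sinh\xi_0}{B}-\xi_0\right)du .$$
The integrand vanishes at $u_1$, and $\partial_\varepsilon\xi_0=\theta/R$. Hence $A(0)=0$ and
$$A'(\varepsilon)=4\int_0^{u_1}\frac{c^2}{R}\left(\frac{FC}{B^2}-1\right)du .\tag{19}$$

Define an angle $\Phi$ by $\tan\Phi=zuC/R$, or equivalently $\sin\Phi=zuC/(B\sqrt{C^2-1})$. It goes from $0$ at $u=0$ to $\pi/2$ at $u_1$. Using $dC/du=-(C-1)uc^2$, we obtain
$$\frac{d\Phi}{du}=\frac zR\left(\frac{C}{B^2}+\frac{u^2c^2}{C+1}\right).$$
With $F-z^2\theta^2=B^2$, it follows that
$$\frac{c^2}{R}\left(\frac{FC}{B^2}-1\right)-z\frac{d\Phi}{du}=\frac{c^2}{R}\left(C-1-\frac{z^2u^2}{C+1}\right)=\frac{c^2R}{C+1}\ge0 .$$
Equation (19) now gives $A'\ge2\pi z=2x$, so $A(\varepsilon)\ge2x\varepsilon$. Equations (17) and (18) then imply $[L]\ge0$. This proves Eq. (16), and with it Eq. (8).

### 4.4. Precision at large dissipation

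By the Cauchy–Schwarz inequality, each term in Eq. (7) is at most $\mu_m^2k_{mn}/p_m+\mu_n^2k_{nm}/p_n$. Choosing $\mu_m=1/[1/p]_m$ gives a harmonic-mean bound of the kind found in Ref. [13],
$$\frac{\nu\Delta}{J^2}\ge\sum_m\frac{1}{[1/p]_m}.\tag{20}$$

*Proof of Eq. (10).* Since $u\le1$, Eq. (14) shows that any subinterval of the range of $\ln p$ has probability at least its length divided by $x$. The quantile function $Q$ of $\ln p$ therefore obeys $|Q(s)-Q(s')|\le x|s-s'|$. Consequently,
$$[p]\,[1/p]=\int_0^1\!\!\int_0^1\cosh\big(Q(s)-Q(s')\big)\,ds\,ds'\le\left[\frac{\sinh(x/2)}{x/2}\right]^2 .$$
Inserting this into Eq. (20) and using $\sum_m[p]_m=1$ proves Eq. (10).

*Proof of Eq. (11).* Set $x_*=\min(x,\nu t_*)$ and $\vartheta=1/x$. Equation (15) implies $\sum_m[pu^2]_m\le(\pi/x_*)^2$. By Markov's inequality, the microstates with
$$[pu^2]\le\frac{\pi^2\,[p]}{x_*^2(1-\vartheta)^2}\tag{21}$$
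have a total weight $\sum[p]\ge1-(1-\vartheta)^2\ge\vartheta$. We show that each of them obeys
$$p_-\ge p_0\,\mathrm e^{-2-(x-x_*)},\qquad p_0=\vartheta^2[p].\tag{22}$$

This is clear if $p_-\ge p_0$. Otherwise, let $s$ be the probability that $p>p_0$. Let $\varphi=\max(\sqrt p-\sqrt{p_0},0)$, with maximum $\varphi_0$. The arithmetic–geometric mean inequality and Eq. (14) give
$$\Big(\frac{xs}{\pi}\Big)^2[pu^2]+s\varphi_0^2-[\varphi^2]\ge\frac{2s}{\pi}\int_{p_0}^{p_+}\sqrt{\varphi_0^2-\varphi^2}\,\frac{dp}{\sqrt p}=s\varphi_0^2 .$$
The triangle inequality gives $[\varphi^2]\ge(1-\vartheta)^2[p]$. Together with Eq. (21), these estimates imply $xs\ge(1-\vartheta)^2x_*\ge x_*-2$. Equation (14) also gives $x(1-s)\ge\ln(p_0/p_-)$, and Eq. (22) follows.

Finally, $1/[1/p]\ge p_-$, so the right-hand side of Eq. (20) is at least $x^{-3}\mathrm e^{-2-(x-x_*)}$. This is Eq. (11).

## 5. Exactly solvable models

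An optimal current need not be the work of an engine. We therefore first show how to turn a driven network into a heat engine with the same precision and dissipation. Three networks then prove statements (i)–(iii).

### 5.1. From driven networks to cyclic heat engines

Take a process obeying Eq. (2) and a current with $J>0$. Assume that $k_{mn}/k_{nm}=\mathrm e^{\psi_m-\psi_n}$ on all active links, with bounded, piecewise continuous, periodic $\psi_m(t)$. In our examples such $\psi_m$ exist because the active links never form a loop. We construct cyclic engines with the same $\nu$ and $t_p$ whose precision, entropy production, and efficiency tend to $J^2/\Delta$, $\sigma$, and any prescribed $\eta\in(0,\eta_C)$.

*Preparation.* Rescale the current so that Eq. (4) holds with $P=J$. Write its increments as
$$d_{mn}=T_h(\psi_n-\psi_m)+(T_h-T_c)\,b_{mn}.$$
Switch off all rates during a short interval at the end of each period. This interval will be the cold stroke, and the rest the hot stroke. Approximate $b_{mn}$ uniformly by antisymmetric step functions with values in $\gamma\mathbb Z$, where $\gamma>0$ is small and $\mathrm e^\gamma$ is rational. By Eqs. (5) and (6) and the continuity of the limit cycle, these changes alter $J$, $\Delta$, and $\sigma$ arbitrarily little. We keep them fixed from now on.

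*The engine.* Add a counter $i\in\{-K,\dots,K\}$ whose level $i$ has an integer degeneracy proportional to $\mathrm e^{\gamma i}$. Every jump lands on a uniformly chosen sublevel.

- In the hot stroke, the energy is $T_h(\psi_m+\gamma i)$. The jump $m\to n$ has rate $k_{mn}$ and shifts $i$ by $b_{mn}/\gamma$ modulo $2K+1$.
- In the cold stroke, the energy is $T_c(\gamma i+\Lambda)$ for $i\ne0$ and zero for $i=0$. The state $m$ is frozen. Resets $i\to0$ have rate $\kappa$, and each reverse jump $0\to i$ has rate $\kappa\mathrm e^{-\Lambda}$.

The rates between sublevels satisfy local detailed balance at $T_h$ and $T_c$, respectively. We take $K=\lceil\kappa^{-2}\rceil$ and $\Lambda=\kappa^{-1/3}$, with time in units of $t_p$, and let $\kappa\to0$. Equation (2) holds for small $\kappa$, and $m(t)$ follows the prepared process exactly.

Let $\Psi$ and $Y$ be the currents with increments $\psi_n-\psi_m$ and $b_{mn}$. Let $N_r$ be the number of resets minus the number of reverse jumps. Let $V$ sum the corrections $\pm\gamma(2K+1)$ to the change of $\gamma i$ when the counter wraps around. Since $i$ is bounded, we have, up to bounded terms,
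$$q_{in}=T_h(\Psi+Y+V),\qquad q_{out}=T_c(Y+V+\Lambda N_r).$$
The work is thus $X+(T_h-T_c)V-T_c\Lambda N_r$. The entropy given to the baths is $-\Psi+\Lambda N_r$, and $-\Psi$ has mean rate $\sigma$. Standard deviations obey the triangle inequality, so it suffices to show that the mean rates and constancies of $V$ and $\Lambda N_r$ vanish.

*Error terms.* Two copies of the process $(m,i)$ can be coupled in a mean time $t_{mix}=O(1/\kappa)$. Their components $m$ meet in a mean time $O(1)$, and the next ring of a common reset clock makes their counters equal.

Consider a current with increments bounded by $D$. Suppose its jumps have rate at most $\iota_0$ in every state and mean rate $\bar\iota$. Conditioning on one jump changes the expected sum of later increments by at most $2D\iota_0t_{mix}$. The mean rate of this current is therefore at most $D\bar\iota$ in magnitude, and its constancy is at most $D^2\bar\iota\,(1+4\iota_0t_{mix})$.

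For $\Lambda N_r$ we have $D=\Lambda$ and $\iota_0=\kappa$, so both quantities are $O(\kappa^{1/3})$. For $V$ we have $D=O(K)$, $\iota_0=\nu$, and $\bar\iota\le\nu\Pr(|i|>K/2)$. The event $|i|>K/2$ requires that the preceding time interval of length $\kappa^{-3/2}$ contains one of the following:

- no ring of the reset clock, which has probability at most $\exp(-\mathrm{const}\,\kappa^{-1/2})$;
- a reverse jump, which has probability at most $2K\kappa^{-1/2}\mathrm e^{-\Lambda}$;
- at least $\mathrm{const}\cdot K$ hot jumps, whose number is dominated by a Poisson variable of mean $\nu\kappa^{-3/2}\ll K$.

All three probabilities vanish faster than any power of $\kappa$. This completes the construction.

*Symmetric networks.* Each network below has $N$ states. It is invariant under a time shift by $t_p/N$ combined with a cyclic permutation of the states. By this symmetry, $e_{mn}=(k_{mn}-k_{nm})/(Na_{mn})$ satisfies the second condition in Eq. (6). It defines a current with
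$$J=\Delta=\frac{J^2}{\Delta}=\overline{\sum_{m<n}\frac{(k_{mn}-k_{nm})^2}{N^2a_{mn}}}.\tag{23}$$

### 5.2. Two-level system

Let the two states $\pm$ have the rates $k_{\mp\pm}=\nu(1\pm\beta\cos\omega t)/(1+\beta)$, with $\omega=2\pi/t_p$. To leading order in $\beta$, the traffic is $\nu$, and $\zeta=p_+-p_-$ obeys $\dot\zeta=2\nu(\beta\cos\omega t-\zeta)$. Equations (23) and (3) give
$$\frac{J^2}{\Delta}\simeq\frac{\nu\beta^2}{2},\qquad\sigma\simeq\frac{\overline{\dot\zeta^2}}{2\nu}=\frac{\nu\beta^2}{1+(2\nu/\omega)^2}.$$
Since $2\nu/\omega=x/\pi$, Eq. (8) becomes an equality as $\beta\to0$. With Sec. 5.1, this proves (i).

### 5.3. Rotating trap

Divide the period into $N$ equal steps. In step $l$, every other state jumps to state $l$ at rate $\nu$, and the reverse jumps have rate $\beta\nu/N$ with $0<\beta<1$.

As $\beta\to0$, a state reaches the probability $p_{\max}=(1-\mathrm e^{-x/N})/(1-\mathrm e^{-x})$ at the end of its own step. It then decays at rate $\nu$ for the rest of the period. Equation (23) tends to
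$$\frac{\nu\,(\mathrm e^{x(1-1/N)}-1)}{Nx\,p_{\max}}\ \xrightarrow{N\to\infty}\ \nu\,\frac{(\mathrm e^x-1)(1-\mathrm e^{-x})}{x^2}.$$
The limit is the right-hand side of Eq. (10), which proves (ii).

### 5.4. Travelling pulse

The rotating trap is precise because every state is nearly empty during part of the cycle, but it fills the states irreversibly. To prove (iii), we fill and empty them gently.

Fix integers $M$ and $N\ge2M+4$, and a small $\delta>0$. Set
$$\tau=\frac{t_p}{N},\qquad\nu'=(1-\delta)\nu,\qquad f_l=\sin^2(l\alpha),\qquad\alpha=\frac{\pi}{2M+2}.$$
We take $\nu\to\infty$ at fixed $t_p$ first, and then $M\to\infty$ with $2M/N$ tending to a positive limit.

*Occupation probabilities.* We prescribe $p_m(t)=f(t-m\tau)/Z$. The periodic profile $f$ consists of $N$ steps of length $\tau$, in the following order, with $t$ measured from the start of a step:

- $M$ rising steps, linear from $f_l$ to $f_{l+1}$, for $l=1,\dots,M$;
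- one step in which the state serves as a hub, beginning and ending at $f_{M+1}=1$;
- $M$ falling steps, which mirror the rising ones;
- one step with $f=f_*+(f_1-f_*)(1-t/\tau)^2$, where $f_*=f_1/(\nu'\tau)^2$;
- $N-2M-3$ steps of exponential decay at rate $\nu'$, ending at a value $f_{\min}$;
- one step with $f=f_{\min}+(f_1-f_{\min})(t/\tau)^2$.

We call the states in the last three stages low. They satisfy $f\le f_1$ and $\dot f\ge-\nu'f$.

*Rates.* We specify unnormalized fluxes and obtain the rates by dividing by $f$. The state falling from $f_{l+1}$ to $f_l$ is linked only to the state rising from $f_l$ to $f_{l+1}$. The flux from the former is $\nu f_l$, and the flux back is $\nu f_l-(f_{l+1}-f_l)/\tau$. Each low state is linked only to the hub, with outgoing flux $\nu f$ and incoming flux $\nu f+\dot f\ge\delta\nu f$.

Conservation of probability fixes the profile of the hub. It returns to $1$ after one step, because the low stages begin and end at $f_1$. The hub has $f\ge1-Nf_1$ and outgoing flux at most $\nu Nf_1+2f_1/\tau$, where $Nf_1=O(1/M)$. For large $M$ and $\nu$, all fluxes are therefore positive and Eq. (2) holds. The active links contain no loop, and over a period they connect all states. The normalization is constant in time, with $Z=M+O(1)$.

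*Dissipation.* The low states contribute to $Z\sigma$ the amount
$$\frac1\tau\int_{\rm low}\dot f\,\ln\Big(1+\frac{\dot f}{\nu f}\Big)dt\le\frac{1}{\delta\nu\tau}\int_{\rm low}\frac{\dot f^2}{f}\,dt\le\frac{1}{\delta\nu\tau}\Big(\frac{8f_1}{\tau}+\nu'f_*\Big).$$
Adding the contribution of the pairs, we find
$$\limsup_{\nu\to\infty}\nu\tau^2Z\sigma\le\sum_{l=1}^M\frac{(f_{l+1}-f_l)^2}{f_l}+\frac{8f_1}{\delta}=2M\alpha^2\,[1+o(1)],$$
where $o(1)$ refers to $M\to\infty$ at fixed $\delta$. The last step holds because the terms of the sum are bounded by $9\alpha^2$ and approach $4\alpha^2\cos^2(l\alpha)$ for large $l$. Hence
$$\liminf_{\nu\to\infty}\frac{t_*}{t_p}\ge\frac{2M}{N}\,[1-o(1)].$$

*Precision.* On a link between a decaying state and the hub, one rate equals $\nu$ and the other is at most $\nu/2$. The traffic is at most $2\nu f/Z$. The corresponding term of Eq. (23) is thus at least $\nu Z/(8N^2f)$. During the last interval of length $1/\nu$ of the decay, $f\le\mathrm ef_{\min}$. Therefore
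$$\frac{J^2}{\nu\Delta}\ge\frac{Z}{8\mathrm eN^2x\,f_{\min}},\qquad f_{\min}=f_*\exp\Big[-(1-\delta)\Big(1-\frac{2M+3}{N}\Big)x\Big].$$

Choose $\delta$ small, $2M/N$ slightly above $\rho$, and $M$ large. Then $t_*>\rho t_p$ for large $x$, and the exponential growth rate is arbitrarily close to $1-\rho$. Section 5.1 transfers these properties to heat engines, and Eq. (11) supplies the matching upper bound. This proves (iii).

## 6. Concluding remarks

Cyclic heat engines with bounded rates obey a universal trade-off between power, efficiency, and constancy. It connects the steady-state bound with the quasi-static regime through the single parameter $\nu t_p$. At weak dissipation, periodic driving improves the precision per unit of entropy production by at most the factor $1+(\nu t_p/\pi)^2$, and this factor is attainable. At slow driving, exponentially large precision becomes possible once the entropy produced per cycle exceeds $2\pi^2/(\nu t_p)$. The bounds hold for all currents, so they also constrain driven clocks and stochastic pumps.

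The results have three limits. They concern long-time fluctuations and require a finite $\nu$, so they give no direct constraint on engines with a continuous state space. The optimal engines use many states and controlled barriers, and engines of fixed size may obey stronger bounds. Finally, although neither constant in Eq. (8) can be improved, we have not determined the exact maximal precision at every intermediate dissipation.
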